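\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}

\title{Local triviality of Poisson orders along symplectic cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Brown and Gordon proved that the fibres of a complex Poisson order at two points of one symplectic core are isomorphic. We prove, over any algebraically closed field of characteristic zero, that the order itself is \'etale locally the product of an affine space, running along the core, with a fixed transverse slice. Its formal neighbourhood along the core is a fibre bundle with reductive structure group. The Poisson bracket and any quantisation are formally constant along cores, and we show by example that ``formally'' cannot be replaced by ``analytically'' for the bracket. In characteristic $p$ we prove that a Poisson order is \'etale locally a Frobenius pull-back in the direction of the leaves. Its fibres need not be constant along them.
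\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
An algebra which is finite over its centre is a family of finite dimensional algebras, and one of the first things to ask of a family is where it is constant. For quantum groups at roots of unity, symplectic reflection algebras and many other examples, the answer comes from Poisson geometry. In this paper we determine how much of the algebra stays constant, and in which topology.

\subsection{}
Let $A$ be a Poisson order over a central subalgebra $Z$; the definitions are recalled in (\ref{setup}). Two points $x,y$ of $\cZ=\operatorname{Maxspec}Z$ lie in the same \textit{symplectic core} if $\m_x$ and $\m_y$ contain the same Poisson ideals. Extending results of De Concini, Lyubashenko and Procesi \cite{DL,DP}, Brown and Gordon proved that over $\C$ this implies
\begin{equation}\label{BGthm}
A/\m_xA\cong A/\m_yA,
\end{equation}
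\cite[Theorem 4.2]{BG}. The theory has since grown in several directions \cite{LT,BY}, but as far as we know (\ref{BGthm}) has remained the strongest general statement about constancy along cores. It is the form used in \cite{WWY} and, very recently, in \cite{SZ}. It says nothing about extensions between $A$-modules on which $Z$ does not act by scalars, nor about the way in which nearby fibres degenerate to $A/\m_xA$.

\subsection{}
Let the base field $k$ be algebraically closed of characteristic zero. Let $\cC$ be a core, let $\p$ be the largest Poisson ideal vanishing at its points, and suppose that $Y=\mathcal{V}(\p)$ has dimension $r$. Factoring out $r$ local parameters of $Y$ at one point of $\cC$ produces a \textit{transverse slice} $(Z^\perp,A^\perp)$. Our main result, Theorem \ref{main}, is that \textit{at every point of $\cC$ the pair $(Z,A)$ is \'etale locally isomorphic to}
\[
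\big(Z^\perp[s_1,\dots,s_r],\ A^\perp[s_1,\dots,s_r]\big),
\]
\textit{with $Y$ corresponding to the affine space with coordinates $s_i$.} No hypothesis is added to those of \cite{BG}. Cores need not be locally closed \cite{BLLM}, but the conclusion holds on a smooth Zariski open subset $Y^\circ$ of $Y$ containing $\cC$.

Triviality in the Zariski topology fails, and Theorem \ref{tube} says what replaces it: \textit{the completion of $(Z,A)$ along any affine open subset of $Y^\circ$ is the bundle of completed slices associated to a principal bundle with reductive structure group.}

\subsection{}
One would most like such isomorphisms to respect the Poisson structure too. In Theorem \ref{formal} we show that \textit{the completions at two points of a core are isomorphic compatibly with the Poisson bracket, and with any given quantisation.} This is as far as one can go. In (\ref{stokes}) we construct \textit{a smooth complex affine Poisson variety with two points in one core whose analytic Poisson germs are not isomorphic.} In (\ref{noprod}) we show that the product decomposition cannot be made Poisson, even formally.

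\subsection{}
Along a symplectic \textit{leaf}, product decompositions are well known. They go back to Weinstein \cite{We}; for singular varieties there is a formal version due to Kaledin \cite[Proposition 3.3]{Kal} and an analytic one in \cite[Theorem A.1]{KS}. Losev \cite{Lo} described the completions of symplectic reflection algebras along the leaves of $V/\Gamma$, with an explicit slice. The splitting along a leaf is obtained by integrating Hamiltonian derivations. A core can have larger dimension than its leaves, and then there are too few of these. The main step here, Proposition \ref{lift}, is to produce the missing derivations.

Our route is modelled on the theory of isosingular loci, due to Ephraim \cite{Eph} and Hauser and M\"uller \cite{HM} for analytic spaces and to Chiu and Hauser \cite{CH} for varieties. There one starts with a locus along which the singularity is constant, obtains derivations from the smoothness of an orbit map, and integrates them. What we must supply is the constancy along cores, and the passage to orders. Orbits of structure constants already appear in the proof of (\ref{BGthm}), and the principle that derivations force isotriviality is familiar from work of Buium \cite{Bu}. Formal neighbourhoods of leaves of smooth singular foliations are described by principal bundles in \cite{FL}.

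\subsection{}
Section \ref{sec2} contains the definitions and a general result on invariant tensors, which is applied to jets in Section \ref{sec3}. The \'etale and tubular neighbourhood theorems are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} treats positive characteristic, and Section \ref{sec7} contains the examples. The proofs of the theorems are algebraic and do not use (\ref{BGthm}).

\subsection{}
Brown and Gordon single out positive characteristic as a problem needing attention \cite[1.6]{BG}. There the core of a point is an infinitesimal thickening of that point. In Theorem \ref{charp} we prove that \textit{the order is trivial over this thickening, and is \'etale locally a Frobenius pull-back in the corresponding directions.} Conversely every Frobenius pull-back is a Poisson order. Thus (\ref{BGthm}) is false along symplectic leaves in characteristic $p$, and we show in (\ref{modp}) that it is false even for orders obtained by reduction modulo $p$.

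\section{Poisson orders and invariant tensors}\label{sec2}

\subsection{Definitions and notation}\label{setup}
The field $k$ is algebraically closed, and until the end of Section \ref{sec5} it has characteristic zero. A \textit{pair} $(Z,A)$ consists of a commutative $k$-algebra $Z$ and a $Z$-algebra $A$ which is a finitely generated $Z$-module. Thus $Z$ maps to the centre of $A$. A homomorphism or derivation of pairs consists of a $k$-linear one on each component, compatible with the structure maps; we use one letter for both components. For affine $Z$ and $x\in\cZ=\operatorname{Maxspec}Z$, put $A_x=A/\m_xA$ and write $(\hat Z_x,\hat A_x)$ for the $\m_x$-adic completion.

A \textit{Poisson order} \cite[2.1]{BG} is a pair with $Z\subseteq A$ an affine Poisson algebra, together with a linear map $D:Z\to\Der_k(A)$ such that $D_z$ extends $\{z,-\}$. We fix one, and put $\Delta=\{D_z:z\in Z\}$. We do not assume that $Z$ is reduced or that $A$ is flat over $Z$.

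Two optional pieces of structure occur in Theorem \ref{formal}. We call the order \textit{strict} if $D_{zw}=zD_w+wD_z$ and $D_{\{z,w\}}=[D_z,D_w]$ on all of $A$. A \textit{quantisation} is a $k$-algebra $\bA$ with a central element $\hbar$ such that $\bA/\hbar\bA=A$ and every $D_z$ is induced by a derivation of $\bA$ killing $\hbar$. The construction of \cite[2.2]{BG} is of this kind, the derivations being $\hbar^{-1}[\tilde z,-]$ for lifts $\tilde z$ of $z$. We put $\hat\bA_x=\varprojlim\bA/\mathbf{M}_x^n$, where $\mathbf{M}_x$ is the preimage of $\m_xA$.

\subsection{Cores}\label{cores}
Let $\cP(\m_x)$ be the largest Poisson ideal contained in $\m_x$. The symplectic cores are the fibres of $x\mapsto\cP(\m_x)$. Fix a core $\cC$ and let $\p$ be the corresponding ideal, which is prime by \cite[3.3.2]{Dix}. Put $Y=\mathcal{V}(\p)$ and $r=\dim Y$.

A \textit{$\Delta$-module} is a finitely generated $Z$-module $E$ with, for each $\delta\in\Delta$, a $k$-linear operator, again written $\delta$, such that $\delta(ze)=\delta(z)e+z\delta(e)$. No relations between these operators are required. The next lemma is standard; compare \cite[3.3, 4.1]{BG}.

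\begin{lem}
Let $x\in\cC$ and $R=\cO_{Y,x}$.
\begin{enumerate}
\item Every proper $\Delta$-stable ideal of $R$ is zero.
\item If $E$ is a $\Delta$-module then $E\otimes_ZR$ is free.
\item $Y$ is smooth at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The preimage in $Z$ of such an ideal is Poisson and lies in $\m_x$, hence in $\p$.

(2) The operators $\delta$ pass to $E\otimes_ZR$. Choose a minimal generating set $\{e_i\}$ and write $\delta(e_i)=\sum_jc_{ij}e_j$. The coefficients of the relations $\sum a_ie_i=0$ generate a proper ideal of $R$. Applying $\delta$ to a relation gives a relation with coefficients $\delta(a_j)+\sum_ia_ic_{ij}$. So the ideal is stable, and is zero by (1).

(3) The Lie derivative makes $\Omega_{(Z/\p)/k}$ a $\Delta$-module. By (2) it is free at $x$, and its generic rank is $r$.
\end{proof}

\subsection{Systems of tensors}\label{systems}
A \textit{system} $\bE$ is a countable family of $\Delta$-modules $E_i$ together with a countable family of $Z$-multilinear maps $\mu:E_{i_1}\times\dots\times E_{i_q}\to E_{i_0}$ satisfying
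\begin{equation}\label{inv}
\delta\big(\mu(e_1,\dots,e_q)\big)=\sum_{j}\mu(e_1,\dots,\delta e_j,\dots,e_q)\qquad(\delta\in\Delta).
\end{equation}
We allow $q=0$, in which case $\mu$ is an element killed by $\Delta$. The system is \textit{finite} if both families are finite. Base change along $Z\to S$ gives a family of $S$-modules and multilinear maps. An isomorphism of two such is a family of $S$-linear isomorphisms intertwining the maps. We write $\bE(y)$ for the base change to $Z/\m_y$.

A tangent vector $v\in T_xY$ defines a homomorphism $Z\to k[\epsilon]$, $z\mapsto z(x)+\epsilon v(z)$, where $\epsilon^2=0$. We write $\bE(v)$ for the resulting base change.

\begin{prop}
Let $\bE$ be a system and let $x\in\cC$.
\begin{enumerate}
\item If $\bE$ is finite and $v\in T_xY$, there is an isomorphism $\bE(v)\cong\bE(x)\otimes k[\epsilon]$ which is the identity modulo $\epsilon$.
\item For every $y\in\cC$ we have $\bE(y)\cong\bE(x)$.
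\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\bE$ is finite. By Lemma \ref{cores} there is a principal open neighbourhood $U$ of $x$ in $Y$ over which each $E_i$ becomes free, say $V_i\otimes\cO(U)$. The group $G=\prod GL(V_i)$ acts on the finite dimensional space $W$ of all families of multilinear maps between the $V_i$ of the given shape. The maps $\mu$ define a morphism $\tau:U\to W$.

Each $\delta\in\Delta$ acts on the free modules as $1\otimes\delta+c$, for some $c=\sum_aX_a\otimes c_a\in\Lie(G)\otimes\cO(U)$, and (\ref{inv}) says that $\delta(\tau)=-c\cdot\tau$. Let $O=G\tau(x)$, and let $\mathfrak{a}\subseteq k[W]$ be the ideal of $\overline O$. The vector fields $w\mapsto X_a\cdot w$ preserve $\mathfrak{a}$, and the chain rule gives
\[
\delta(f\circ\tau)=-\sum_ac_a\,(X_af)\circ\tau\qquad(f\in\mathfrak{a}).
\]
So $\tau^*(\mathfrak{a})$ generates a $\Delta$-stable ideal vanishing at $x$. This is zero by Lemma \ref{cores}(1), whence $\tau(U)\subseteq\overline O$. As $O$ is open in $\overline O$, we may shrink $U$ so that $\tau(U)\subseteq O$.

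(1) In characteristic zero $T_{\tau(x)}O=\Lie(G)\cdot\tau(x)$, so $d\tau(v)=X\cdot\tau(x)$ for some $X\in\Lie(G)$. The maps of $\bE(v)$ are therefore $(1+\epsilon X)\cdot\tau(x)$, and $1-\epsilon X$ is the required isomorphism.

(2) For finite $\bE$ we have shown that the fibre is constant on a neighbourhood of $x$ in $Y$. The same holds for $y$, and the two neighbourhoods meet since $Y$ is irreducible.

In general write $\bE$ as an increasing union of finite systems $\bE_n$. The variety $T_n$ of isomorphisms $\bE_n(x)\to\bE_n(y)$ is non-empty, so it is a torsor under the linear algebraic group $\operatorname{Aut}\bE_n(x)$. For $m\geq n$ the image of $T_m$ in $T_n$ is a coset of the image of a homomorphism of algebraic groups, and so is closed. These images decrease with $m$, so they stabilise at a non-empty set $T_n'$. The maps $T'_{n+1}\to T'_n$ are surjective, and therefore $\varprojlim T_n\neq\emptyset$.
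\end{proof}

\section{Formal neighbourhoods}\label{sec3}

\subsection{Jets}\label{jets}
Let $I$ be the kernel of multiplication $Z\otimes_kZ\to Z$. For $B=Z$, $A$ or $Z/\p$, and $n\geq1$, put
\[
J_nB=(Z\otimes_kB)/I^n(Z\otimes_kB),
\]
a $Z$-algebra through the first factor. Its $I$-adic filtration shows that it is a finitely generated $Z$-module, and its fibre at $y$ is $B/\m_y^nB$. The derivations $\delta\otimes1+1\otimes\delta$ preserve $I$ and make $J_nB$ a $\Delta$-module. Note that $J_1Z=Z$.

These modules form a system, the \textit{jet system}. Its maps are the products, the identity elements, the projections $J_{n+1}B\to J_nB$, and the natural maps $J_nZ\to J_nA$ and $J_nZ\to J_n(Z/\p)$.

\subsection{Constancy of completions}\label{formal}
\begin{thm}
Let $x$ and $y$ belong to the same symplectic core. There is an isomorphism of pairs
\[
\varphi:(\hat Z_x,\hat A_x)\longrightarrow(\hat Z_y,\hat A_y)
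\]
which preserves the Poisson bracket and carries $\p\hat Z_x$ onto $\p\hat Z_y$. If the order is strict, we may also arrange that $\varphi D_z=D_{\varphi(z)}\varphi$ for $z\in\hat Z_x$. If $\bA$ is a quantisation, we may also arrange that $\varphi$ lifts to an isomorphism $\hat\bA_x\to\hat\bA_y$ fixing $\hbar$.
\end{thm}

\begin{proof}
We enlarge the jet system. Extend the bracket to $Z\otimes Z$, linearly over the first factor. It is a derivation in each variable, so $\{I^{n+1},Z\otimes Z\}\subseteq I^n$ and we obtain $Z$-bilinear maps
\[
J_{n+1}Z\times J_{n+1}Z\longrightarrow J_nZ.
\]
They satisfy (\ref{inv}) by the Jacobi identity. In the strict case $D$ induces maps $J_{n+1}Z\times J_{n+1}A\to J_nA$ in the same way, and (\ref{inv}) is the identity $[D_h,D_z]=D_{\{h,z\}}$.

Given $\bA$, let $\bJ\subseteq Z\otimes\bA$ be the preimage of $I(Z\otimes A)$. This two-sided ideal is generated as a left ideal by $\hbar$ and lifts of finitely many generators of $I$. Hence each power of $\bJ$ is finitely generated as a left ideal. Since $(Z\otimes\bA)/\bJ\cong A$, the algebra $J_n\bA=(Z\otimes\bA)/\bJ^n$ is a finitely generated $Z$-module. Its fibre at $y$ is $\bA/\mathbf{M}_y^n$. For each $\delta\in\Delta$ choose a lift $\tilde\delta$ to $\bA$ killing $\hbar$. Then $\delta\otimes1+1\otimes\tilde\delta$ preserves $\bJ$, so $J_n\bA$ is a $\Delta$-module. Adjoin these modules to the system, together with their products, the elements $1$ and $\hbar$, and the maps $J_{n+1}\bA\to J_n\bA\to J_nA$.

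By Proposition \ref{systems}(2) the fibres of the enlarged system at $x$ and $y$ are isomorphic. Now pass to the inverse limit over $n$.
\end{proof}

\begin{cor}
The categories of finite dimensional $A$-modules supported at $x$ and at $y$ are equivalent, by an equivalence which preserves dimensions and all the groups $\operatorname{Ext}^i_A$.
\end{cor}

\begin{proof}
These are the categories of finite dimensional modules over $\hat A_x$ and $\hat A_y$. Since completion is flat, it does not change Ext groups between such modules.
\end{proof}

\section{\'Etale neighbourhoods}\label{sec4}

\subsection{Lifting tangent vectors}\label{lift}
The Hamiltonian vector fields span only the tangent space to the leaf. Every other direction in $Y$ is also realised by a derivation of the order.

\begin{prop}
Let $x\in\cC$ and $v\in T_xY$. There is a derivation $\xi$ of $(Z,A)$ such that $\xi(\p)\subseteq\p$ and $\xi(z)(x)=v(z)$ for all $z\in Z$.
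\end{prop}

\begin{proof}
Write $\m=\m_x$, fix $n$, and apply Proposition \ref{systems}(1) to the jet system truncated at level $n$. For $B=Z$, $A$ or $Z/\p$, compose the map $b\mapsto1\otimes b$ with the resulting isomorphism. This gives compatible $k$-algebra homomorphisms
\[
B\longrightarrow(J_nB)(v)\cong(B/\m^nB)\otimes k[\epsilon],\qquad b\longmapsto\bar b+\epsilon\,\xi_n(b).
\]
So $\xi_n$ is a derivation from $(Z,A)$ to $(Z/\m^n,A/\m^nA)$ which sends $\p$ into the image of $\p$. On $(J_1Z)(v)=k[\epsilon]$ the isomorphism is $k[\epsilon]$-linear and fixes $1$, so it is the identity. Hence $\xi_n(z)(x)=v(z)$.

Choose algebra generators $z_1,\dots,z_m$ of $Z$ and $Z$-module generators $a_1,\dots,a_l$ of $A$. Both $Z$ and $A$ are finitely presented $k$-algebras on these generators. A derivation is determined by its values on them, which form an element of $M=Z^m\oplus A^l$. Apply the Leibniz rule to the defining relations of $Z$, to those of $A$, and to a finite set of generators of $\p$. As $Z$ is central, this gives a $Z$-linear map $L:M\to N$, where $N$ is a finite direct sum of copies of $Z$, $A$ and $Z/\p$. Its kernel is the module of derivations of $(Z,A)$ preserving $\p$.

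By the Artin--Rees lemma we can choose $n$ with $L(M)\cap\m^nN\subseteq\m L(M)$. Lift the values of $\xi_n$ to an element $u\in M$. Then $L(u)\in\m^nN$, so $L(u)=L(u')$ for some $u'\in\m M$. The derivation $\xi=u-u'$ has the required properties.
\end{proof}

\subsection{The transverse slice}\label{slice}
Fix $x\in\cC$. By Lemma \ref{cores}(3) we can choose $t_1,\dots,t_r\in\m_x$ restricting to a regular system of parameters of $Y$ at $x$. Put
\[
Z^\perp=Z/(t),\qquad A^\perp=A/(t)A,\qquad\n=\m_x/(t),
\]
and let $\hat Z^\perp,\hat A^\perp$ be the $\n$-adic completions. Let $s=(s_1,\dots,s_r)$ be central indeterminates. The proof of the first part below is the Nagata--Zariski--Lipman argument \cite[Theorem 30.1]{Mat}, applied to a pair.

\begin{prop}
\begin{enumerate}
\item There is an isomorphism $(\hat Z_x,\hat A_x)\cong(\hat Z^\perp[[s]],\hat A^\perp[[s]])$ carrying $\p\hat Z_x$ onto $\n\hat Z^\perp[[s]]$.
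\item Suppose that $t'_1,\dots,t'_r\in\hat Z^\perp[[s]]$ reduce modulo $\n$ to a regular system of parameters of $k[[s]]$. Then the natural map
\[
(\hat Z^\perp,\hat A^\perp)\longrightarrow\big(\hat Z^\perp[[s]]/(t'),\ \hat A^\perp[[s]]/(t')\big)
\]
is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Proposition \ref{lift} gives derivations $\xi_1,\dots,\xi_r$ preserving $\p$ for which the matrix $(\xi_i(t_j))$ is invertible at $x$. Extend them to the completions. Taking $\hat Z_x$-linear combinations, we may assume that $\xi_i(t_j)=\delta_{ij}$. For $a$ in $\hat A_x$ or $\hat Z_x$ put
\[
\Phi(a)=\sum_{n\geq0}\frac1{n!}\Big(\sum_is_i\xi_i\Big)^n(a)\quad\text{with coefficients reduced modulo }(t).
\]
Since $\sum s_i\xi_i$ is a derivation, $\Phi$ is a homomorphism of pairs. It satisfies $\Phi(t_j)=s_j$, and it induces the identity $\hat A_x/(t)\to\hat A^\perp[[s]]/(s)$.

Filter $\hat A_x$ by the powers of $(t)$ and $\hat A^\perp[[s]]$ by the powers of $(s)$. The surjection $\hat A^\perp[s]\to\operatorname{gr}\hat A_x$ given by $s_j\mapsto t_j$, followed by $\operatorname{gr}\Phi$, is the identity. So $\operatorname{gr}\Phi$ is bijective. Both filtrations are complete and separated, so $\Phi$ is bijective. The same applies to $\hat Z_x$.

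As the $\xi_i$ preserve $\p\hat Z_x$, we have $\Phi(\p)\subseteq\n\hat Z^\perp[[s]]$. The induced surjection $\hat\cO_{Y,x}\to k[[s]]$ is a map between domains of dimension $r$, and so is an isomorphism.

(2) The continuous $\hat Z^\perp$-algebra endomorphism $s_i\mapsto t'_i$ of $\hat Z^\perp[[s]]$ is surjective, because $\n$ and the $t_i'$ generate the maximal ideal. The ring is noetherian, so this is an automorphism. Tensoring with $\hat A^\perp$ over $\hat Z^\perp$ extends it to $\hat A^\perp[[s]]$. This reduces us to the case $t'=s$, which is clear.
\end{proof}

\subsection{Approximation}\label{approx}
Consider two pairs $(Z,A)$ and $(Z',A')$, with $Z$ and $Z'$ affine, equipped with ideals $\p,\p'$ and points $x,x'$. We call them \textit{formally isomorphic} if there is an isomorphism between the completed pairs which matches the completed ideals. We call them \textit{\'etale locally isomorphic} if there are \'etale homomorphisms $Z\to S\leftarrow Z'$ with $\p S=\p'S$, a point of $\operatorname{Maxspec}S$ lying over both $x$ and $x'$, and an isomorphism of $S$-algebras $A'\otimes_{Z'}S\cong A\otimes_ZS$.

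We use Artin's theorem \cite[Theorem 1.12]{Ar} in the following form. Let $Z^h$ be the henselisation of $Z$ at $x$, and let $F$ be a functor from commutative $Z$-algebras to sets which commutes with filtered colimits. Then for every element of $F(\hat Z_x)$ and every $c$, some element of $F(Z^h)$ has the same image in $F(Z/\m_x^c)$.

\begin{lem}
Formally isomorphic data are \'etale locally isomorphic.
\end{lem}

\begin{proof}
Let $F(S)$ be the set of all $(f,g)$, where $f:Z'\to S$ is a $k$-algebra map with $f(\p')S=\p S$, and $g:A'\otimes_{Z',f}S\to A\otimes_ZS$ is an isomorphism of $S$-algebras. All the data are finitely presented, so $F$ commutes with filtered colimits. A formal isomorphism gives an element of $F(\hat Z_x)$. Approximate it modulo $\m_x^2$ by an element of $F(Z^h)$. This comes from some $(f,g)\in F(S)$, with $S$ an \'etale neighbourhood of $x$.

The map $\hat Z'_{x'}\to\hat Z_x$ induced by $f$ agrees modulo $\m_x^2$ with an isomorphism. It is therefore a surjection between isomorphic noetherian rings, hence bijective. So $f$ is \'etale at the marked point, and it becomes \'etale after localising $S$.
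\end{proof}

\subsection{The main theorem}\label{main}
\begin{thm}
Let $(Z,A)$ be a Poisson order over an algebraically closed field of characteristic zero. Let $\cC$ be a symplectic core, with $\p$, $Y$ and $r$ as in (\ref{cores}) and slice as in (\ref{slice}). There is a smooth open subset $Y^\circ$ of $Y$, containing $\cC$, such that at each $y\in Y^\circ$ the triple $(Z,A,\p)$ is \'etale locally isomorphic to
\begin{equation}\label{model}
\big(Z^\perp[s_1,\dots,s_r],\ A^\perp[s_1,\dots,s_r],\ \n[s_1,\dots,s_r]\big)
\end{equation}
at the point $(x,0)$.
\end{thm}

\begin{proof}
Let $Y^\circ$ be the set of $y\in Y$ at which $(Z,A,\p)$ is formally isomorphic to (\ref{model}) at $(x,0)$. It contains $x$ by Proposition \ref{slice}(1), and hence contains $\cC$ by Theorem \ref{formal}. At each of its points $\hat\cO_{Y,y}\cong k[[s]]$, so $Y$ is smooth there. Lemma \ref{approx} gives the \'etale local isomorphisms.

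It remains to see that $Y^\circ$ is open. Let $S$ realise the \'etale local isomorphism at $y\in Y^\circ$. Each point of $\mathcal{V}(\p S)$ lies over a point of $\{x\}\times\mathbb{A}^r$, and a translation of (\ref{model}) moves that point to $(x,0)$. So the image of $\mathcal{V}(\p S)$ in $Y$ lies in $Y^\circ$. This image is an open neighbourhood of $y$, since \'etale maps are open.
\end{proof}

\noindent\textbf{Remark:} The origin of $\Delta$ was used only for the assertions about the bracket and $D$ in Theorem \ref{formal}. So the theorem above and Theorem \ref{tube} hold for any set $\Delta$ of derivations of $(Z,A)$, with cores defined by $\Delta$-stable ideals. In particular one may add to $\Delta$ the Lie algebra of an algebraic group acting on the pair.

\section{Tubular neighbourhoods}\label{sec5}

\subsection{Reduction of structure group}\label{levi}
By a theorem of Mostow \cite{Mo}, a linear algebraic group $G$ in characteristic zero is a semidirect product $K\rtimes H$ of its unipotent radical and a reductive subgroup, called a Levi subgroup. Neither $G$ nor $H$ need be connected. Principal bundles are understood to be \'etale locally trivial. We recall a standard fact.

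\begin{lem}
A principal $K\rtimes H$-bundle $P$ over an affine variety admits a reduction to $H$.
\end{lem}

\begin{proof}
Suppose that $K\neq1$. Its centre $K_1$ is a non-zero vector group on which $H$ acts linearly. By induction on $\dim K$, applied to $P/K_1$, we may assume that $K=K_1$. The reductions to $H$ are then the sections of $P/H$. This is a torsor under the vector bundle $(P/K)\times^HK$, and it has a section since the base is affine.
\end{proof}

\subsection{The bundle of slices}\label{tube}
\begin{thm}
Retain the notation of Theorem \ref{main}. There is a reductive group $H$, acting compatibly on the pairs $(Z^\perp/\n^n,A^\perp/\n^nA^\perp)$, with the following property. For every affine open subset $U$ of $Y^\circ$ there are a principal $H$-bundle $Q\to U$ and algebra isomorphisms
\[
\Gamma(U,Z/\p^n)\cong\big(\cO(Q)\otimes Z^\perp/\n^n\big)^H,\qquad
\Gamma(U,A/\p^nA)\cong\big(\cO(Q)\otimes A^\perp/\n^nA^\perp\big)^H
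\]
for all $n\geq1$, compatible with each other and with change of $n$.
\end{thm}

\begin{proof}
Put $E_n=\Gamma(U,Z/\p^n)$ and $F_n=\Gamma(U,A/\p^nA)$. Since $U$ is smooth and affine, the surjection $\varprojlim E_n\to\cO(U)$ has a $k$-algebra section $\sigma$. This makes $E_n$ and $F_n$ into finite $\cO(U)$-algebras.

Let $y\in U$, and let $t'_1,\dots,t_r'\in\hat Z_y$ be the images under $\sigma$ of local parameters of $U$ at $y$. The fibre of $(E_n,F_n)$ at $y$ is the quotient of $(\hat Z_y,\hat A_y)$ by $\p^n+(t')$. By the definition of $Y^\circ$ and Proposition \ref{slice}(2), these fibres are isomorphic to $(Z^\perp/\n^n,A^\perp/\n^nA^\perp)$, compatibly in $n$. In particular $E_n$ and $F_n$ have constant fibre dimension, so they are locally free over the reduced variety $U$.

Let $G_n$ be the automorphism group of the finite tower $(Z^\perp/\n^j,A^\perp/\n^jA^\perp)_{j\leq n}$, and let $P_n\to U$ be the scheme of isomorphisms from this tower to $(E_j,F_j)_{j\leq n}$. In local bases the structure maps of the second tower define a morphism $\tau$ as in (\ref{systems}), with image in a single orbit $G/G_n$. Locally $P_n$ is the pull-back of $G\to G/G_n$ along $\tau$, so it is a principal $G_n$-bundle.

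The images of $G_m$ in $G_n$ stabilise for large $m$ at a closed subgroup $G'_n$. The images of $P_m$ in $P_n$ then stabilise at a principal $G'_n$-bundle $P'_n$, and the maps $G'_{n+1}\to G'_n$ and $P'_{n+1}\to P'_n$ are surjective. Let $n\geq2$. An element of $K_n=\ker(G'_{n+1}\to G'_n)$ acts trivially at level $n$, so on $\n/\n^2$ and $A^\perp/\n A^\perp$, and so also on $\n^n/\n^{n+1}$ and $\n^nA^\perp/\n^{n+1}A^\perp$. Hence $K_n$ is unipotent.

Choose a Levi subgroup $H_2$ of $G'_2$. Given $H_n$, choose a Levi subgroup $H_{n+1}$ of its preimage in $G'_{n+1}$. That preimage is $K_n\rtimes H_{n+1}$, so $H_{n+1}\to H_n$ is an isomorphism. This defines $H$ and its action, independently of $U$.

By Lemma \ref{levi}, $P'_2$ has a reduction $Q_2$ to $H_2$. Given a reduction $Q_n\subseteq P'_n$ to $H_n$, its preimage in $P'_{n+1}$ is a principal $K_n\rtimes H_{n+1}$-bundle. The lemma gives a reduction $Q_{n+1}$ of this to $H_{n+1}$, and $Q_{n+1}\to Q_n$ is an isomorphism. We thus have one principal $H$-bundle $Q$ with compatible equivariant maps to all the $P_n$. These maps are $H$-equivariant trivialisations of the pull-backs of $(E_n,F_n)$ to $Q$. Taking $H$-invariants proves the theorem.
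\end{proof}

\section{Positive characteristic}\label{sec6}

In this section $k$ is algebraically closed of characteristic $p>0$. The definitions of (\ref{setup}) are unchanged; Poisson orders in this setting are studied in \cite{Ti,NS}.

\subsection{Two classical facts}\label{cartier}
The first is Cartier descent; compare \cite[Theorem 5.1]{Katz}.

\begin{lem}
Let $M$ be a $k[t_1,\dots,t_q]$-module with commuting $k$-linear operators $\partial_1,\dots,\partial_q$ such that $[\partial_i,t_j]=\delta_{ij}$ and $\partial_i^p=0$. Then each element of $M$ is uniquely of the form $\sum t^\nu m_\nu$, where $0\leq\nu_i<p$ and each $m_\nu$ is killed by all the $\partial_i$.
\end{lem}

\begin{proof}
By induction we may take $q=1$. If $j<p$ and $\partial^{j+1}m=0$, then $m-t^j\partial^jm/j!$ is killed by $\partial^j$. This gives existence. For uniqueness, apply $\partial^j$ to a sum whose last non-zero coefficient is $m_j$.
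\end{proof}

The second is a case of Jacobson's formula \cite[V.7]{Jac}. If $a$ and $b$ are elements of an associative $k$-algebra, and the elements $(\operatorname{ad}a)^j(b)$ for $j\geq0$ commute with one another, then
\begin{equation}\label{jac}
(a+b)^p=a^p+b^p+(\operatorname{ad}a)^{p-1}(b).
\end{equation}

\subsection{Frobenius descent}\label{charp}
Fix $x\in\cZ$ and put $\p=\cP(\m_x)$. Let $Z^h$ be the henselisation at $x$, with maximal ideal $\m$, and put $A^h=A\otimes_ZZ^h$. We abbreviate $k[t_1^p,\dots,t_r^p]$ to $k[t^p]$. The description of $Z/\p$ below is known from the theory of differentiably simple algebras \cite{Ha,Bl}; see also \cite[Theorem 3.1]{NS}. Our concern is with $A$, on which nothing is assumed about curvature or $p$-curvature.

\begin{thm}
There are elements $t_1,\dots,t_r\in\m_x$ and subalgebras $Z'\subseteq Z^h$ and $A'\subseteq A^h$, with $(Z^h)^p\subseteq Z'\subseteq A'$, such that the following hold.
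\begin{enumerate}
\item Multiplication gives isomorphisms $Z'\otimes_{k[t^p]}k[t]\cong Z^h$ and $A'\otimes_{k[t^p]}k[t]\cong A^h$.
\item $Z/\p\cong k[t]/(t_1^p,\dots,t_r^p)$, and $A/\p A\cong A_x\otimes_kZ/\p$ as $Z/\p$-algebras.
\item If $x$ lies on a smooth locally closed Poisson subvariety $\mathcal{L}$ on which the bracket is symplectic, then the $t_i$ are a regular system of parameters of $\mathcal{L}$ at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
The ideal $\p$ contains $z^p$ for all $z\in\m_x$, so $Z/\p=Z^h/\p Z^h$ and $A/\p A=A^h/\p A^h$. Let $\cG$ be the set of derivations of $(Z^h,A^h)$ preserving $\p Z^h$. It contains the unique extensions of the elements of $\Delta$, and is closed under brackets and $p$th powers. It is a finitely generated $Z^h$-module, as a derivation is determined by its values on generators of $Z$ and $A$. The ring $S=(Z^h)^p$ is noetherian, local and henselian, and $Z^h$ is finite over it. So $\cG$ is a noetherian $S$-module, and its elements are $S$-linear.

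Let $T\subseteq T_x\cZ$ be the space of values at $x$ of elements of $\cG$, and put $r=\dim T$. Choose $t_1,\dots,t_r\in\m_x$ giving a basis of $T^*$. Inverting a matrix over $Z^h$, we find $\xi_1,\dots,\xi_r\in\cG$ with $\xi_i(t_j)=\delta_{ij}$. We claim that there are $\partial_1,\dots,\partial_r\in\cG$ with
\begin{equation}\label{flat}
\partial_i(t_j)=\delta_{ij},\qquad[\partial_i,\partial_j]=0,\qquad\partial_i^p=0.
\end{equation}

Suppose that $\partial_1,\dots,\partial_{i-1}$ have been found. Apply Lemma \ref{cartier} to $\cG$, with the variables $t_a$ and the operators $\operatorname{ad}\partial_a$ for $a<i$. This gives $\xi_i=\sum t^\nu\xi_{i,\nu}$ with each $\xi_{i,\nu}$ commuting with these $\partial_a$. The elements $\xi_{i,\nu}(t_j)$ are killed by the $\partial_a$. So the uniqueness in the lemma, applied to $Z^h$, shows that $\xi=\xi_{i,0}$ satisfies $\xi(t_j)=\delta_{ij}$.

Put $\eta=\xi^p$, and let $\mathcal{H}\subseteq\cG$ be the $S$-span of $\eta,\eta^p,\eta^{p^2},\dots$. The elements of $\mathcal{H}$ kill every $t_j$, and they commute with each other, with $\xi$ and with the $\partial_a$. Hence $\psi(\zeta)=t_i^{p(p-1)}\zeta^p$ defines an additive, $p$-semilinear map $\mathcal{H}\to\mathcal{H}$. Choose generators $h_1=\eta,h_2,\dots,h_m$ of $\mathcal{H}$ and write $\psi(h_e)=\sum_fc_{ef}h_f$, with $c_{ef}$ in the maximal ideal of $S$. The equations
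\[
\lambda_f-\sum_e\lambda_e^pc_{ef}=\delta_{1f}\qquad(1\leq f\leq m)
\]
have identity Jacobian and are solvable in the residue field. By Hensel's lemma they have a solution in $S$. Then $\zeta=\sum\lambda_fh_f$ satisfies $\zeta-\psi(\zeta)=\eta$. Put $\partial_i=\xi+t_i^{p-1}\zeta$. It commutes with the $\partial_a$ and takes the required values on the $t_j$. By (\ref{jac}),
\[
\partial_i^p=\eta+\psi(\zeta)+(p-1)!\,\zeta=0.
\]
This proves the claim.

(1) Let $Z'$ and $A'$ be the joint kernels of the $\partial_i$ on $Z^h$ and $A^h$, and apply Lemma \ref{cartier}.

(2) Put $\m'=\m\cap Z'$. By (1),
\[
Z^h/\m'Z^h\cong k[t]/(t_1^p,\dots,t_r^p),\qquad A^h/\m'A^h\cong(A'/\m'A')\otimes k[t]/(t_1^p,\dots,t_r^p).
\]
Setting $t=0$ shows that $A'/\m'A'\cong A_x$. So it suffices to prove that $\m'Z^h=\p Z^h$.

We have $\cG=\sum Z^h\partial_i+\cG_0$, where $\cG_0$ consists of the elements killing every $t_j$. By the choice of the $t_j$, these vanish at $x$. Since $\cG_0$ is stable under each $\operatorname{ad}\partial_i$, Lemma \ref{cartier} shows that it is spanned over $Z^h$ by elements commuting with all the $\partial_i$. Such an element preserves $Z'$ and has values in $\m$, so it preserves $\m'$. Thus $\m'Z^h$ is $\cG$-stable. Its image in $Z/\p$ is a proper Poisson ideal, and so $\m'Z^h\subseteq\p Z^h$. Equality holds because $k[t]/(t_1^p,\dots,t_r^p)$ has no non-zero proper ideal stable under all the $\partial/\partial t_i$.

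(3) The space $T$ contains the values of the Hamiltonian vector fields, which span $T_x\mathcal{L}$. Conversely, the ideal of $\overline{\mathcal{L}}$ is Poisson and so lies in $\p$, whence $T\subseteq T_x\mathcal{L}$.
\end{proof}

\subsection{The converse}\label{conv}
Suppose that $\cZ$ is smooth and symplectic. Then the monomials $t^\nu$ of Lemma \ref{cartier} are a basis of $Z^h$ over $(Z^h)^p$, so $Z'=(Z^h)^p$. The theorem says that $A$ is \'etale locally a pull-back along the Frobenius morphism.

Conversely, let $B$ be any algebra which is a finite module over a central subalgebra $Z^p$. Then $B\otimes_{Z^p}Z$ is a strict Poisson order, with $D_z=1\otimes\{z,-\}$. Thus \textit{over a symplectic variety in characteristic $p$, the algebras underlying Poisson orders are, \'etale locally, exactly the Frobenius pull-backs.} Since the Frobenius morphism is bijective on points, the fibres of a Poisson order can vary along a leaf in just the same way as those of an arbitrary $B$.

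\section{Examples}\label{sec7}

\subsection{Quantised function algebras}
Let $A=\cO_\epsilon[G]$ and $Z=\cO[G]$ be as in \cite[Section 6]{BG}, and add to $\Delta$ the Lie algebra of the torus which acts there. The torus orbits of symplectic leaves are the double Bruhat cells, so the largest $\Delta$-stable ideal vanishing at a point of a cell $X$ is the ideal of $\overline X$. By Remark \ref{main}, $A$ is \'etale locally a product along $X$. The cells are affine \cite{BFZ}, so Theorem \ref{tube} describes the completion of $A$ along the whole of $X$ by a single principal bundle.

\subsection{The topology and the finiteness hypothesis}
Let $\{a,b\}=1$. The Poisson order $A=Z[\sqrt a]$ over $Z=\C[a^{\pm1},b]$ is a domain with fibres $\C\times\C$. So Theorem \ref{main} fails in the Zariski topology.

Now let $Z=\C[a^{\pm1},(a-1)^{-1},b]$ and $A=Z[u][(u(u-1)(u-a))^{-1}]$, with $D_z(u)=0$. There is a single core, but the fibres are the coordinate rings of the curves $\mathbb{P}^1\setminus\{0,1,a,\infty\}$, which are not all isomorphic. So it is not enough for $A$ to be finitely generated as a $Z$-algebra.

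\subsection{The product is not Poisson}\label{noprod}
Give $\C[a,b,c]$ the bracket defined by $(\partial_a+b\partial_b)\wedge\partial_c$, and let $\kappa\neq0$. If $f$ belongs to a Poisson ideal vanishing at $(0,\kappa,0)$, then Taylor's formula gives $f(a,\kappa e^a,c)=0$, and so $f=0$. Hence
\begin{equation}\label{dense}
\text{the points }(0,\kappa,0)\text{ with }\kappa\neq0\text{ all have Poisson core }0.
\end{equation}

Now give $\C[a,b,c,d]$ the bracket defined by
\[
\pi=(\partial_a+b\partial_b)\wedge\partial_c+b\partial_b\wedge d\partial_d.
\]
The four vector fields commute, so the Jacobi identity holds. By (\ref{dense}) the Poisson core of $(0,1,0,0)$ is $(d)$, so $Y$ has dimension $3$ and the slice has dimension $1$. A product of Poisson structures in these dimensions has rank at most $2$, whereas $\pi\wedge\pi\neq0$. So there is no Poisson product decomposition along $Y$, even formally.

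\subsection{The bracket is not analytically constant}\label{stokes}
Along a leaf, Hamiltonian flows identify the analytic Poisson germs. To separate two leaves of one core we use Euler's divergent series.

\begin{prop}
There is a smooth complex affine Poisson variety of dimension $6$ with two points in the same symplectic core whose analytic Poisson germs are not isomorphic. In particular, they have no common \'etale neighbourhood on which the two brackets agree.
\end{prop}

\begin{proof}
Let $Z=\C[a,b,c,d,u,w][(1+au)^{-1}]$, put $g=bu/(1+au)$, and define
\[
\alpha=\partial_a+b\partial_b+g\partial_w,\qquad\beta=u^2\partial_u+(u+w-g)\partial_w,\qquad\pi=\alpha\wedge\partial_c+\beta\wedge\partial_d.
\]
We have $[\alpha,\beta]=-(\partial_ag+u^2\partial_ug)\partial_w=0$. So $\alpha,\beta,\partial_c,\partial_d$ commute, and $\pi$ is Poisson. The ideal $(d,u,w)$ is Poisson, and the quotient is the algebra $\C[a,b,c]$ of (\ref{noprod}). Let $x_\kappa$ be the point with $b=\kappa$ and all other coordinates zero. By (\ref{dense}), $x_1$ and $x_2$ lie in the same core.

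The following property of a point depends only on the analytic Poisson germ there:
\begin{quote}
$(*)$ it lies on a germ of a $4$-dimensional Poisson submanifold $N$, on which $\pi\wedge\pi$ is not identically zero but vanishes to order at least $2$ at the point.
\end{quote}
Let $\Gamma$ be the line through $x_1$ on which only $u$ varies. There $g=u$, so $\beta$ is tangent to $\Gamma$ and restricts to $u^2\partial_u$. The flows of $\alpha,\partial_c,\partial_d$ sweep out from $\Gamma$ a submanifold $N$, with coordinates $a,c,u,d$, to which all four vector fields are tangent. On it $\pi=\partial_a\wedge\partial_c+u^2\partial_u\wedge\partial_d$. So $x_1$ satisfies $(*)$.

Suppose that $x_2$ satisfies $(*)$. The Hamiltonian vector fields are tangent to $N$. Hence so are $\alpha$, $\beta$, $\partial_c$, and $\beta(f)\partial_d$ for each coordinate $f$. Since $\pi\wedge\pi\neq0$ on $N$, the field $\beta$ is non-zero on a dense subset of $N$, and so $\partial_d$ is tangent to $N$ as well. The flows of $\alpha,\partial_c,\partial_d$ therefore identify the germ $N$ with $\Gamma\times\C^3$, where $\Gamma=N\cap\{a=c=d=0\}$ is a smooth curve.

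The field $\beta$ kills $a$, $c$ and $d$ and commutes with these flows. So it is tangent to $\Gamma$, and by $(*)$ its restriction to $\Gamma$ is non-zero and vanishes to order at least $2$ at $x_2$. As $\beta(b)=0$, we have $b=2$ on $\Gamma$. Thus $\Gamma$ lies in a plane with coordinates $u,w$ on which
\[
\beta=u^2\partial_u+(w-u)\partial_w.
\]
The tangent line of $\Gamma$ lies in the kernel of the linear part of $\beta$, so it is the line $w=u$. Hence $\Gamma$ is the graph of a convergent series $w=\phi(u)$ with $u^2\phi'=\phi-u$. The only formal solution is $\sum_{n\geq1}(n-1)!\,u^n$, which diverges. So $x_2$ does not satisfy $(*)$.
\end{proof}

\subsection{Reduction modulo $p$}\label{modp}
Enveloping algebras in characteristic $p$ become Poisson orders by dividing commutators in an integral form by $p$. One might hope that this mechanism excludes the variation found in (\ref{conv}). It does not.

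Let $W=\mathbb{Z}\langle a,b\rangle/(ab-ba-p)$. Let $B$ be the $\mathbb{Q}$-algebra with basis $1,e_1,e_2,e_3$ in which $e_1e_2=pe_3$ and all other products $e_ie_j$ vanish. In $W\otimes_{\mathbb{Z}}B$ put $f=e_1+p^{-1}a^pe_2$. Then
\[
f^2=a^pe_3,\qquad fe_2=pe_3,\qquad e_2f=0,\qquad[f,a]=0,\qquad[f,b]=pa^{p-1}e_2.
\]
So $\tilde A=W\oplus Wf\oplus We_2\oplus We_3$ is a subring, free over $\mathbb{Z}$ and commutative modulo $p$. Let $k$ have characteristic $p$. The derivations $p^{-1}[a^ib^j,-]$ make $A=\tilde A\otimes k$ a Poisson order over the symplectic plane $Z=k[a,b]$. Its fibres have dimension $4$, and the radical of $A_x$ has square zero exactly when $a(x)=0$. Thus (\ref{BGthm}) fails along this leaf for every prime $p$.

\end{document}
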